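\documentclass[onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The stability threshold for oscillatory wave fronts in chains of coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study traveling kinks in a driven chain of oscillators with a piecewise linear bistable force. Without damping, we prove that kinks exist and are nonlinearly asymptotically stable at every speed above the last minimum of the force--velocity curve, as Atkinson and Cabrera conjectured. Just below that speed they are unstable. The whole fast branch is exponentially stable for small damping, and kinks of every speed are stable once a single oscillator is critically damped. For weak coupling we also find stable slow kinks with oscillating leading edges. The proofs rest on a positivity property of the Green function sampled along the path of the front.
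\end{abstract}

\maketitle

\section{Introduction}

A defect moving through a lattice emits waves. When inertia matters, the resulting drag is not a monotone function of the speed, and fronts with different speeds may exist under the same load. Stability decides which of them can be observed. For dislocations, it determines the dynamic Peierls stress.

The basic solvable model is due to Atkinson and Cabrera \cite{atk65}. With damping $\gamma\ge0$, coupling $D>0$ and applied force $F$, it reads
\begin{equation}
u_n''+\gamma u_n'=D(\Delta u)_n-u_n+H(u_n-\tfrac12)+F, \label{chain}
\end{equation}
where $(\Delta u)_n=u_{n+1}-2u_n+u_{n-1}$ and $H$ is the Heaviside function. Assuming that each oscillator crosses $\frac12$ only once, one finds a profile and a force $F(c)$ for each speed $c$ \cite{atk65,wavy,kt03}. Two questions remain:
\begin{itemize}
\item Does the profile really cross $\frac12$ only once, so that it solves (\ref{chain})?
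\item Is it stable? The conjecture of Atkinson and Cabrera, as formulated in \cite{car04}, is that the stable traveling kinks are those faster than the last minimum $c_{cd}$ of $F(c)$.
\end{itemize}

The first question has mostly been treated numerically \cite{wavy,kt03,rv13}. Kreiner and Zimmer \cite{kz11} proved existence for $\gamma=F=0$, wave number $\pi/2$ and $0.83\le c^2/D\le1$, with oscillations on both sides of the front. Buffoni, Schwetlick and Zimmer \cite{bsz17} extended this to smoothed potentials.

The closest work on the second question is by Carpio \cite{car04}, who compared solutions through their integral equations. That paper gives stability for $\gamma^2\gg4$, and for small damping when $c>1/T^*$, where $T^*$ is the time during which the Green functions stay positive. The initial leading edge must lie between two translates of the front. For $D=4$ and $\gamma=0$ the range obtained is $c>1$, against a conjectured threshold near $0.74$, and no convergence is asserted. Vainchtein {\it et al.} \cite{vck20} point out that this neither reaches the minimum of $F$ nor links stability to the sign of $F'(c)$. For the sinusoidal force they find numerically that $F'(c)<0$ implies instability. Order-preserving methods \cite{bm04} require a damping that grows with the coupling.

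We obtain the following results.
\begin{itemize}
\item For $\gamma=0$ and every $D$, kinks exist and are asymptotically stable for all $c>c_{cd}$. They are unstable just below $c_{cd}$.
\item For every $D$ and small $\gamma>0$, kinks exist and are exponentially stable for all $c>c_{cd}$. For every $\gamma<2$ we give an explicit range of stable speeds, and for $\gamma\ge2$ all speeds are stable.
\item For $\gamma>0$, every kink with $F'(c)<0$ is nonlinearly unstable.
\item For weak coupling there are stable kinks with $c<c_{cd}$ that oscillate on both edges. This answers a question left open in \cite{car04}. It also shows that the fast branch need not be the only stable traveling branch.
\end{itemize}
No ordering of the initial data is required.

We follow the times at which the oscillators cross $\frac12$. Perturbing such times is a familiar route to linear stability for lattice cracks \cite{mg95} and integrate-and-fire networks \cite{bre00}. Our nonlinear argument for $\gamma=0$ combines modulation with local decay, as is done for solitary waves \cite{fp02,miz08}. The main new ingredients are the identity (\ref{key}), which controls the spectrum down to the threshold, and the recursion (\ref{rec}), which gives existence on the same range.

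Section \ref{sec:kinks} sets up the problem and states a stability criterion. Section \ref{sec:stab} contains the main theorems, Section \ref{sec:slow} treats slow kinks, and Section \ref{sec:concl} lists what remains open. Green functions are studied in Appendices \ref{A} and \ref{B}. Existence is proved in Appendix \ref{C}, and stability in Appendices \ref{Dd} and \ref{Ee}.

\section{Traveling kinks and switching times}
\label{sec:kinks}

We orient the chain so that fronts move to the right, and write $T=1/c$ and $\sinc x=(\sin x)/x$. Let $k_*=4.4934\ldots$ be the first positive root of $\tan k=k$. Define
\begin{equation}
m^2=1-\frac{\gamma^2}{4},\qquad \omega(\theta)^2=m^2+4D\sin^2\frac\theta2,\qquad
c_0(\gamma,D)=\frac{\omega(k_*)}{k_*}\quad(\gamma<2).
\end{equation}

Let $G_j(t)$ solve $G''+\gamma G'=D\Delta G-G$ with $G_j(0)=0$ and $G_j'(0+)=\delta_{j0}$. Set $G_j=0$ for $t<0$, and $K_j(t)=\int_0^tG_j$. If oscillator $n$ switches at time $nT$, superposition gives $u_n(t)=w(t-nT)$ with
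\begin{equation}
w(s)=F+\sum_{j\in\mathbb Z}K_j(jT+s),\qquad F(c)=\frac12-\sum_{j\ge1}K_j(jT). \label{profile}
\end{equation}
The second formula is the condition $w(0)=\frac12$. For $\gamma=0$ we only consider speeds with $T\omega(k_*)\le4.55$. This covers all $c\ge c_0$ and an interval below $c_0$. The series then converge conditionally (Appendix \ref{Ee}, Step 1).

We call $w$ a {\it kink} if $w'(0)>0$ and, for every $\eta>0$,
\[
\inf_{|s|\ge\eta}\ {\rm sgn}(s)\,\big(w(s)-\tfrac12\big)>0 .
\]
A kink solves (\ref{chain}). Its leading edge is $s<0$.

The distance from a solution $u$ to a translate of the kink is measured by
\[
{\cal E}_n(t,\alpha)=|u_n(t)-w(t-nT-\alpha)|+|u_n'(t)-w'(t-nT-\alpha)| .
\]
Initial data are given at $t=T/2$, between two switchings. The kink is {\it exponentially stable} if there are $C,\eta>0$ with the following property: whenever $\varepsilon=\sup_n{\cal E}_n(T/2,0)$ is small enough, there is $\alpha$ with $|\alpha|\le C\varepsilon$ and $\sup_n{\cal E}_n(t,\alpha)\le C\varepsilon e^{-\eta t}$. It is {\it unstable} if there is $\eta>0$ such that arbitrarily small changes in the velocity of one oscillator lead to $\inf_\alpha\sup_n{\cal E}_n(t,\alpha)\ge\eta$ at some later time.

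Stability is governed by the values of the Green function along the path of the front:
\begin{equation}
a_j=G_j(jT),\qquad A(\zeta)=\sum_{j\ge1}a_j\zeta^j,\qquad
E(\zeta)=\frac{A(1)-A(\zeta)}{1-\zeta}=\sum_{l\ge0}\zeta^l\sum_{j>l}a_j . \label{E}
\end{equation}
We write $a=A(1)$. Differentiating (\ref{profile}) gives $E(0)=a=w'(0)$ and, for $\gamma>0$,
\begin{equation}
E(1)=\sum_j ja_j=c^2F'(c). \label{slope}
\end{equation}

\begin{theorem}\label{crit}
Let $w$ be a kink.

(i) If $\gamma>0$ and $E$ has no zero in $|\zeta|\le1$, then $w$ is exponentially stable.

(ii) If $\gamma\ge0$ and $E$ has a zero in $|\zeta|<1$, then $w$ is unstable. This happens whenever $E(1)<0$.
\end{theorem}
The proof is in Appendix \ref{Dd}. Neither edge of the kink has to be monotone.

\section{Stability of traveling kinks}
\label{sec:stab}

\subsection{Strong damping}

\begin{theorem}\label{strong}
Let $\gamma\ge2$ and $D>0$. For every $c>0$, the profile $w$ is a strictly increasing, exponentially stable kink.
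\end{theorem}
{\it Proof.} By Appendix \ref{A}, $G_j(t)>0$ for all $j$ and all $t>0$. Hence $w'>0$, and $w$ is a kink. All the $a_j$ are positive, so $E(1)>0$ and $\Re A(\zeta)<A(1)$ for $|\zeta|\le1$, $\zeta\ne1$. Theorem \ref{crit} applies. $\square$

\subsection{Conservative dynamics}

For $\gamma=0$ the front leaves behind a wake whose wave number $k$ solves $ck=\omega(k)$. The kinetic relation is \cite{atk65,kt03}
\[
F(c)=\frac1{2\,[\omega(k)^2-Dk\sin k]} .
\]
As $c$ decreases, $k$ increases, and the bracket has derivative $D(\sin k-k\cos k)$. The last minimum of $F$ is therefore at $k=k_*$, so that $c_{cd}=c_0(0,D)$. For $D=4$ this equals $0.729\ldots$ Our main result is that this speed is the stability threshold.

\begin{theorem}\label{cons}
Let $\gamma=0$, $D>0$ and $c>c_0(0,D)$. Then $w$ is a kink with a nondecreasing leading edge. Moreover, there are $\varepsilon_0,C>0$ such that the following statements hold whenever
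\begin{equation}
\varepsilon^2=\sum_n\big(1+\max(n,0)\big)^4\,{\cal E}_n(T/2,0)^2\le\varepsilon_0^2 . \label{data}
\end{equation}

(i) ${\cal E}_n(t,0)\le C\varepsilon$ for all $n$ and all $t\ge T/2$.

(ii) Each oscillator $n\ge1$ crosses $\frac12$ exactly once, at a time $t_n$. These times satisfy $\sum_n(t_{n+1}-t_n-T)^2\le C\varepsilon^2$, and $t_n-nT$ tends to a limit $\alpha$ with $|\alpha|\le C\varepsilon$.

(iii) For every $R$, $\ \sup_{|n-ct|\le R}{\cal E}_n(t,\alpha)\to0$ as $t\to\infty$.

For all $c<c_0(0,D)$ close enough to $c_0(0,D)$, the profile $w$ is an unstable kink.
\end{theorem}
The proof occupies Appendices \ref{B}, \ref{C} and \ref{Ee}.

Behind the front, (\ref{data}) only asks for small energy. The perturbations allowed in \cite{car04} are summable and decay exponentially ahead of the front, so they satisfy (\ref{data}). Convergence cannot be uniform in $n$ when $\alpha\neq0$, because the distant wake keeps its old phase. The theorem includes fronts slower than the largest group velocity, which can be overtaken by radiation.

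\subsection{Weak damping}

For $\gamma>0$ we set $c_{cd}(\gamma,D)=\sup\{c:F'(c)\le0\}$.

\begin{theorem}\label{weak}
Let $D>0$ and $0<\gamma<2$.

(i) Every kink with $c\ge c_0(\gamma,D)$ is exponentially stable.

(ii) If $T^2\,[m^2+4D\cosh^2(\gamma T/4)]<\pi^2$, then $w$ is a kink with an increasing leading edge, and (i) applies to it.

(iii) There is $\gamma_0(D)>0$ such that, for $\gamma<\gamma_0(D)$, the profile $w$ is an exponentially stable kink for every $c>c_{cd}(\gamma,D)$. Moreover, $c_{cd}(\gamma,D)\to c_0(0,D)$ as $\gamma\to0$.
\end{theorem}
{\it Proof.} Part (i) follows from Lemma \ref{zeros}(a) and Theorem \ref{crit}. Part (ii) is Step 3 of Appendix \ref{C}.

For (iii), Lemma \ref{zeros}(a) and (\ref{slope}) give $c_{cd}\le c_0(\gamma,D)$. By Lemma \ref{zeros}(d), $F'$ is negative at any fixed speed slightly below $c_0(0,D)$ once $\gamma$ is small. Hence $c_{cd}\to c_0(0,D)$. For small $\gamma$, parts (a) and (b) of that lemma then show that $E$ has no zero in the closed disc for any $c>c_{cd}$. It remains to check that these profiles are kinks. Part (ii) covers all small $T$, uniformly for $\gamma\le1$. The remaining values of $T$ are covered by Step 6 of Appendix \ref{C} and compactness. $\square$

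The estimate of $T^*$ in \cite{car04} corresponds to $c>\omega(\pi)/\pi$. Part (i) lowers this bound to $\omega(k_*)/k_*$.

\section{Coexistence with slow kinks}
\label{sec:slow}

\begin{theorem}\label{slow}
Let $J\ge1$. If $\gamma>0$ is small enough, and then $D$ is small enough, there are $J$ disjoint intervals of speeds below $c_{cd}$ on which $w$ is an exponentially stable kink. On the $l$th interval, $w'$ changes sign at least $2l$ times on the leading edge, and it also changes sign on the trailing edge. The corresponding forces are smaller than $\inf_{c\ge c_{cd}}F(c)$.
\end{theorem}
{\it Proof.} Let $g(t)=H(t)e^{-\gamma t/2}\sin(mt)/m$, $Y_0(t)=\int_0^tg$ and $Y_1(t)=\int_0^tg*g$. Duhamel iteration gives $G=\sum_{l\ge0}D^l(\Delta^l\delta_0)\,g^{*(l+1)}$. Here $g$ is bounded and integrable, and $\Delta^l\delta_0$ is supported in $|j|\le l$ with $\ell^1$ norm at most $4^l$. Therefore, for fixed $\gamma$ and uniformly in $T$,
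\begin{align}
w(s)&=F+Y_0(s)+D\,[Y_1(s+T)-2Y_1(s)+Y_1(s-T)]+O(D^2)\quad\text{in }C^1(\mathbb R),\label{exp}\\
F&=\tfrac12-DY_1(T)+O(D^2),\qquad E(\zeta)=DY_1'(T)+O(D^2)\quad(|\zeta|\le1).\label{exp2}
\end{align}

At $\gamma=0$ we have $Y_1(t)=1-\cos t-\frac t2\sin t$. Its local maxima $\tau_0=k_*<\tau_1<\cdots$ are the roots of $\tan t=t$ with $\cos t<0$. Their heights $1+(1+\tau_l^2/2)(1+\tau_l^2)^{-1/2}$ increase with $l$. For $1\le l\le J$, choose a compact interval $I_l$ just to the left of $\tau_l$. For $T\in I_l$ we then have:
\begin{itemize}
\item $Y_1'(T)>0$;
\item $Y_1(t)<Y_1(T)$ for all $t<T$;
\item $Y_1'$ changes sign at least $2l$ times in $(0,T)$.
\end{itemize}
These properties persist for small $\gamma>0$. Fix such a $\gamma$ and let $D$ be small.

By (\ref{exp}), $w'>0$ on a fixed interval $|s|\le\eta$. For $s\le-\eta$, the difference $w(s)-w(0)=D[Y_1(s+T)-Y_1(T)]+O(D^2)$ is negative and bounded away from zero. For $s\ge\eta$ it equals $Y_0(s)+O(D)$, and $\inf_{s\ge\eta}Y_0>0$ because $\gamma>0$. Thus $w$ is a kink. The sign changes of $w'$ follow from (\ref{exp}), and stability follows from (\ref{exp2}) and Theorem \ref{crit}.

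Finally, (\ref{slope}) and (\ref{exp2}) give $F'(c)<0$ for $T$ slightly beyond the first maximum of $Y_1$. The intervals $I_l$ therefore correspond to speeds below $c_{cd}$. Since $Y_1$ exceeds its first maximum on each $I_l$, the claim about the forces follows from (\ref{exp2}). $\square$

Stable motion is thus possible below the force usually identified with the dynamic Peierls stress.

\section{Conclusions}
\label{sec:concl}

For zero or small damping and any coupling, the fast branch of kinks exists and is asymptotically stable down to the last minimum of $F(c)$. For $\gamma\ge2$ every speed is stable. Stable kinks need not have a monotone leading edge.

We have not covered the whole fast branch for $\gamma_0(D)\le\gamma<2$. In that range, existence is proved only under the hypothesis of Theorem \ref{weak}(ii), and for $c_{cd}<c<c_0(\gamma,D)$ stability is only reduced to locating the zeros of $E$. The borderline speed $c=c_{cd}$ and smooth potentials are not treated.

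\appendix

\section{Green functions}
\label{A}

Auxiliary symbols are local to each appendix unless we refer back to them. For $t\ge0$, Fourier transformation gives
\begin{equation}
G_j(t)=e^{-\gamma t/2}\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\cos(j\theta)\,\frac{\sin\omega t}{\omega}. \label{green}
\end{equation}

On $\ell^\infty\times\ell^\infty$, define $L(u,u')=(u',D\Delta u-u-\gamma u')$, the shift $(SX)_n=X_{n+1}$, and $U=Se^{TL}$. These are convolution operators with smooth matrix symbols. By Wiener's lemma, their spectra consist of the eigenvalues of the symbols. Hence $U$ has spectral radius $1$ for $\gamma=0$, and less than $1$ for $\gamma>0$.

For $\gamma>0$ it follows that $\sum_j(|G_j|+|G_j'|)$ decays exponentially in time. The static Green function $K_j(\infty)$ decays exponentially in $j$. These two facts justify (\ref{profile})--(\ref{slope}).

For $\gamma=2$, formula (\ref{green}) becomes
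\[
e^{t}G_j(t)=\int_0^tJ_{2|j|}(2\sqrt D\,s)\,ds=:\bar G_j(t).
\]
This is positive by Cooke's inequality \cite{cooke}, which states that $\int_0^xJ_\nu>0$ for $x>0$ and $\nu>-1$. For $\gamma>2$, Duhamel iteration gives $e^{\gamma t/2}G=\sum_{l\ge0}(\gamma^2/4-1)^l\,\bar G^{*(l+1)}$, with convolutions in both $j$ and $t$. Hence $G_j(t)>0$ for all $\gamma\ge2$ and $t>0$.

\section{Properties of the Green functions along the front}
\label{B}

In this appendix $0\le\gamma<2$ and $K:=T\omega(k_*)\le4.55$. Note that $c\ge c_0$ means $K\le k_*$. Put
\[
\phi(\theta)=\theta+T\omega(\theta),\qquad q=DT^2,\qquad p=T^2m^2+2q,\qquad C_*=-\cos k_*=0.2172\ldots
\]
Then $K^2=p+2qC_*$. Since $\sin(k_*/2)>0.78$,
\begin{equation}
T\omega(x)\le\max\big(K,\ 5.85\sin(x/2)\big)\qquad(0\le x\le\pi). \label{ombound}
\end{equation}

\begin{lemma}\label{phase}
If $\theta\in[-\pi,\pi]$ and $\phi'(\theta)\le0$, then $0<\phi(\theta)<\pi$.
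\end{lemma}
{\it Proof.} We must have $\theta=-x$ with $0<x<\pi$ and $X:=T\omega(x)\le q\sin x$. Then $X^2>4q\sin^2(x/2)\ge2X\tan(x/2)$, so $\phi(\theta)=X-x>0$.

Suppose that $x\le\pi/2$ and $X\ge\pi+x$. Using $\cot x\ge\pi/2-x$, we get
\[
K^2=X^2+2q(\cos x+C_*)\ge X(X+2\cot x+2C_*)\ge(\pi+x)(2\pi+2C_*-x)\ge2\pi(\pi+C_*)>21 .
\]
This contradicts $K\le4.55$.

For $x\ge\pi/2$ we use (\ref{ombound}). We have $K<3\pi/2\le\pi+x$. For $b=5.85$, the maximum of $b\sin(x/2)-x$ is $\sqrt{b^2-4}-2\arccos(2/b)<3.06$. In both cases $X-x<\pi$. $\square$

Since $\phi(\theta+2\pi)=\phi(\theta)+2\pi$, every value in $[-\pi,0]+2\pi\mathbb Z$ has exactly one preimage in $\mathbb R$, and $\phi'>0$ there. Let $\theta_0=-k$ and $\theta_\pi$ be the preimages of $0$ and $\pi$. Then $k=T\omega(k)$, and $k-k_*$ has the sign of $\phi(-k_*)=K-k_*$.

Squaring the equation $\phi'=0$ gives a quadratic in $\cos\theta$. So, in one period, $\phi$ has no critical point, or two nondegenerate ones with distinct values, or one with $\phi''=0\ne\phi'''$. We call the critical values $\psi_i$. They lie in $(0,\pi)$.

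Let $\rho=e^{-\gamma T/2}$ and $N=\omega\phi'=\omega+TD\sin\theta$. By (\ref{green}),
\begin{equation}
\rho^{-j}a_j=\int_{-\pi}^\pi\frac{d\theta}{2\pi}\frac{\sin j\phi}{\omega}=\int_0^\pi\frac{d\psi}{2\pi}\,f(\psi)\sin j\psi,\qquad
f(\psi)=\sum_{\phi(\theta)=\psi}\frac1{|N(\theta)|}-\sum_{\phi(\theta)=-\psi}\frac1{|N(\theta)|}. \label{dens}
\end{equation}

\begin{lemma}\label{sign}
If $K\le k_*$, then $f>0$ on $(0,\pi)$. If $K>k_*$ and $(\gamma,c)$ is close enough to $(0,c_0(0,D))$, then $f$ changes sign exactly once in $(0,\pi)$, from negative to positive.
\end{lemma}
{\it Proof.} Take $\theta_1\in[\theta_0,\theta_\pi]$, so that $\psi=\phi(\theta_1)\in[0,\pi]$. Let $-\theta_2$ be the unique preimage of $-\psi$. It depends continuously on $\theta_1$. Write
\[
\omega_i=\omega(\theta_i),\quad N_1=N(\theta_1),\quad N_2=N(-\theta_2)>0,\quad
\sigma=\frac{\theta_1+\theta_2}2,\quad\delta=\frac{\theta_2-\theta_1}2 .
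\]
From $\theta_1+T\omega_1=\psi=\theta_2-T\omega_2$ and $\omega_2^2-\omega_1^2=4D\sin\sigma\sin\delta$, we obtain
\begin{equation}
T(\omega_1+\omega_2)=2\delta,\qquad T(\omega_2-\omega_1)=2q\sin\sigma\sinc\delta,\qquad
\psi=\sigma-q\sin\sigma\sinc\delta . \label{rel}
\end{equation}
Since $\sin\theta_1+\sin\theta_2=2\sin\sigma\cos\delta$, it follows that
\begin{equation}
N_2-N_1=2DT\,\sin\sigma\,(\sinc\delta-\cos\delta). \label{key}
\end{equation}

We first find the sign of $\sin\sigma$. At the two ends of the interval, $\sigma=0$ and $\sigma=\pi$. In the interior, $\sigma\in\pi\mathbb Z$ would give $\psi\in\pi\mathbb Z$ by (\ref{rel}), which is impossible. Hence $0<\sigma<\pi$ there. Also $0<\delta<2\pi$ by (\ref{ombound}). Therefore $N_2-N_1$ has the sign of $k_*-\delta$.

Computing $T^2(\omega_1^2+\omega_2^2)/2$ in two ways gives
\[
\delta^2+q^2\sin^2\sigma\,\sinc^2\delta=p-2q\cos\sigma\cos\delta .
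\]
Since $\sinc k_*=\cos k_*$, the equality $\delta=k_*$ forces $h(\cos\sigma)=0$, where
\[
h(y)=p+2qC_*y-q^2C_*^2(1-y^2)-k_*^2 .
\]
This function is convex. It satisfies $h(1)=K^2-k_*^2$ and $h(-1)=h(1)-4qC_*$, so $h(-1)<0$ in both cases of the lemma. The last inequality says that $\phi(\pi-k_*)<\pi$. Hence $\delta=\pi-\theta_\pi<k_*$ at $\theta_1=\theta_\pi$.

If $K\le k_*$, then $h<0$ on $[-1,1)$, so $\delta<k_*$ throughout $(\theta_0,\theta_\pi]$. For a regular value $\psi$, let $\theta_1$ be its largest preimage. Then $N_1>0$ and $f(\psi)\ge1/N_1-1/N_2>0$.

If $K>k_*$, then $\delta=k>k_*$ at $\theta_0$, and $h$ has exactly one root in $[-1,1]$. Since $\theta_1=\sigma-\delta$, the function $\delta-k_*$ has exactly one zero $\theta_c$. As before, $f(\psi)>0$ for $\psi>\phi(\theta_c)$. As $(\gamma,c)\to(0,c_0)$, the root of $h$ tends to $1$, so $\phi(\theta_c)\to0$ by (\ref{rel}). The critical values stay away from $0$, by Lemma \ref{phase} and compactness. Thus each $\psi\in(0,\phi(\theta_c))$ has a single preimage, and there $f=1/N_1-1/N_2<0$. $\square$

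Summing (\ref{dens}) gives
\begin{equation}
A(\zeta)=\int_{-2}^2\frac{d\mu(y)}{x-y},\qquad x=\rho\zeta+\frac1{\rho\zeta}, \label{stj}
\end{equation}
where $\mu$ is the image of $f(\psi)\sin\psi\,d\psi/2\pi$ under $y=2\cos\psi$. For $\mu\ge0$ this is Robertson's representation of a typically real function \cite{rob35}.

As a function of $\rho\zeta$, $A$ is a Cauchy integral of the odd function $f$, which is real analytic away from $\pm\psi_i$. It therefore continues analytically across the circle $|\rho\zeta|=1$, except at $e^{\pm i\psi_i}$. At $\rho\zeta=e^{i\psi}$ we have $\Im A=f(\psi)/4$.

For $\gamma=0$ we also need the behavior at the exceptional points. Let $\kappa=1/2$ if the critical points are nondegenerate, and $\kappa=2/3$ otherwise. Define
\[
W(\zeta)=\prod_{i,\pm}\big(1-\zeta e^{\pm i\psi_i}\big)^{-\kappa},
\]
with $W=1$ if there are no critical points. By stationary phase \cite[Ch.~VIII]{stein}, a critical point $\vartheta_i$ contributes to $\int ge^{ij\phi}d\theta$ a factor $e^{ij\psi_i}$ times an expansion in powers of $j$. The powers are $j^{-1/2},j^{-3/2},\ldots$ in the first case and $j^{-1/3},j^{-2/3},j^{-1},\ldots$ in the second. The leading coefficient is a nonzero multiple of $g(\vartheta_i)$. Now $\sum j^{s-1}\zeta^j=\Gamma(s)(1-\zeta)^{-s}+O(1)$ for $0<s<1$, and $s=0$ gives a logarithm. Hence, for smooth periodic $g$ and $|\zeta|<1$,
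\begin{equation}
\sum_{j\ge0}\zeta^j\int ge^{ij\phi}d\theta=\sum_ib_i\,g(\vartheta_i)\,(1-\zeta e^{i\psi_i})^{-\kappa}+O\big(\|g\|_{C^M}|W(\zeta)|^{1/2}\big), \label{sp}
\end{equation}
where $b_i\ne0$ and $M\ge4$ is a fixed integer.

\begin{lemma}\label{zeros}
(a) If $\gamma>0$ and $c\ge c_0(\gamma,D)$, then $E(1)>0$ and $E$ has no zero in $|\zeta|\le1$.

(b) If $\gamma>0$, $(\gamma,c)$ is close to $(0,c_0(0,D))$ and $E(1)>0$, then $E$ has no zero in $|\zeta|\le1$.

(c) If $\gamma=0$ and $c\ge c_0$, then $a>0$. If $c>c_0$, then $W/E$ is bounded in $|\zeta|<1$.

(d) For each fixed $c$ slightly below $c_0(0,D)$, we have $E(1)<0$ for all small $\gamma\ge0$.
\end{lemma}
{\it Proof.} For $\gamma>0$, put $x_0=\rho+1/\rho$ and $d\mu_0=d\mu/(x_0-y)$. By (\ref{stj}),
\[
E(\zeta)=\frac{1-\rho^2\zeta}{\rho\zeta}\,\Sigma(x),\qquad \Sigma(x)=\int\frac{d\mu_0(y)}{x-y},\qquad E(0)=\int d\mu_0 .
\]
For $0<|\zeta|\le1$, either $x$ is not real or $|x|\ge x_0>2$. If $\mu_0$ is positive, $\Sigma$ cannot vanish at such points, and $\Sigma(x_0)>0$. This proves (a).

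In (b) we may assume that $\mu_0$ is positive to the left of some $y_c$ and negative to its right. Then
\[
(x-y_c)\Sigma(x)=E(0)-\int\frac{|y-y_c|}{x-y}\,d|\mu_0|(y).
\]
The right side is not real when $x$ is not real. It is positive at $x_0$ and increases to $E(0)$ on $[x_0,\infty)$. It exceeds $E(0)$ for $x<-2$. This proves (b).

In (c), $\mu$ is positive, so $a>0$. Let $c>c_0$. By (\ref{stj}), $A(\zeta)<A(1)$ for $-1\le\zeta<1$, and $\Im A\ne0$ at the nonreal points of the open disc. On the circle, $\Im A=f/4\ne0$ except at $\pm1$ and the exceptional points. Near the exceptional points, $|A|$ is comparable to $|W|$ by (\ref{sp}). Finally, $E(1)=A'(1)=f'(0)/4$. As $\psi\to0$ we have $\delta\to k$ and $\sigma/\psi\to1/\phi'(\theta_0)$. So (\ref{key}) shows that $E(1)$ has the sign of $k_*-k$. This proves (c), and also (d) for $\gamma=0$.

Since $\theta_0$ is the only zero of $\phi$ and is simple, the continuation of $A$ near $\rho\zeta=1$ depends continuously on $m$. This gives (d) for small $\gamma$. $\square$

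\section{Existence of traveling wave fronts}
\label{C}

{\it Step 1: Factorization.} The derivative of the profile solves $\Gamma(\partial_s)w'=\delta$, where $\delta$ is now the Dirac mass and
\[
\Gamma(\lambda)=\lambda^2+\gamma\lambda+1+2D-2D\cosh\lambda T .
\]
It is the only bounded solution that tends to $0$ at $-\infty$, because bounded solutions of the homogeneous equation are trigonometric polynomials. For $\gamma>0$, $\Gamma$ has no imaginary zeros. For $\gamma=0$, its only imaginary zeros are $\pm ik/T$, and they are simple, by Lemma \ref{phase}.

Let $\lambda_\pm$ be two zeros of $\Gamma$ in $\Re\lambda\le0$, either both real or complex conjugate. For $\gamma=0$ take $\lambda_\pm=\pm ik/T$. Set
\[
g(s)=\frac{e^{\lambda_+s}-e^{\lambda_-s}}{\lambda_+-\lambda_-},\qquad g_+=gH,\qquad
Q(s)=\begin{cases}Dg(T+s),&-T<s<0,\\-Dg(s-T),&0<s<T,\\0,&|s|\ge T,\end{cases}
\]
with $g=se^{\lambda_+s}$ for a double zero. Taking the divided difference of $\Gamma$ at $\lambda_+,\lambda_-,\lambda$ gives
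\[
\Gamma(\lambda)=(\lambda-\lambda_+)(\lambda-\lambda_-)\big(1-\hat Q(\lambda)\big),\qquad \hat Q(\lambda)=\int Q(s)e^{-\lambda s}ds .
\]
In particular, $\hat Q(0)=1-1/(\lambda_+\lambda_-)<1$. The function $1-\hat Q$ has no zeros in a strip around the imaginary axis. By Wiener's lemma, $\delta-Q$ has a convolution inverse $R\in\delta+L^1$, which decays exponentially. By uniqueness, $w'=R*g_+$.

{\it Step 2: Removing the wake.} Suppose that $\lambda_\pm=-\alpha\pm i\nu$ with $\nu>0$, and that these zeros are simple. Write $1-\hat Q(\lambda_+)=r_0e^{i\nu s_1}$ with $r_0>0$ and $-\pi<\nu s_1\le\pi$. The function
\[
h(s)=\frac{e^{-\alpha s}\sin\nu(s-s_1)}{\nu r_0}
\]
satisfies $h-Q*h=g$. Let $h_+$ and $h_-$ be its restrictions to $s>s_1$ and $s<s_1$. Then
\begin{equation}
w'=r+h_+,\qquad r=R*f,\qquad
f=\begin{cases}g_++Q*h_+,&s<s_1,\\ g_+-g-Q*h_-,&s>s_1.\end{cases} \label{split}
\end{equation}
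The function $f$ is continuous and has compact support. Since $\alpha\ge0$, we have $\int_{s_1}^sh\ge0$ for all $s\ge s_1$. Consequently, $w$ is a kink with a nondecreasing leading edge provided that
\begin{equation}
s_1\ge0,\qquad r\ge0,\qquad r(0)>0. \label{suff}
\end{equation}

The equation $\Im\Gamma(\lambda_+)=0$ reads
\begin{equation}
\gamma=2\alpha-2DT\sinh(\alpha T)\sinc\nu T. \label{im}
\end{equation}
Together with $1-\hat Q(\lambda_+)=\Gamma'(\lambda_+)/(2i\nu)$, it yields
\[
\Im\big(1-\hat Q(\lambda_+)\big)=\frac{DT}\nu\sinh(\alpha T)\,(\sinc\nu T-\cos\nu T).
\]
For $\alpha>0$ and $\nu T\le\pi$ this is positive, so the zeros are simple and $0<\nu s_1<\pi$. For $\gamma=0$ we have $1-\hat Q(i\nu)=1-DT^2\sinc k=\phi'(\theta_0)>0$, so $s_1=0$.

{\it Step 3: The case $Q\ge0$.} Suppose that $\lambda_\pm$ are real, or that $\nu T\le\pi$. Then $Q>0$ almost everywhere on $(-T,T)$, so $R-\delta=\sum_{n\ge1}Q^{*n}$ is positive almost everywhere. For real zeros, $g_+\ge0$ and hence $w'>0$. For complex zeros, $h\ge0$ on $[s_1,s_1+T]$, $h\le0$ on $[s_1-T,s_1]$, and $g\ge0$ on $[0,s_1]$. Hence $f\ge0$ and $f\not\equiv0$. So $r>0$, and (\ref{suff}) holds. This settles the case $\gamma=0$, $k\le\pi$.

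To prove Theorem \ref{weak}(ii), we count the zeros of $\Gamma$ in $\Re\lambda<0$, $|\Im\lambda|<\pi/T$. Follow the path $0\to i\pi/T\to-X+i\pi/T\to-X$, with $X$ large. After starting from $\Gamma(0)=1$, we have $\Im\Gamma>0$ until $\lambda=-\gamma/2+i\pi/T$. At that point $\Gamma=m^2+4D\cosh^2(\gamma T/4)-\pi^2/T^2<0$. On the rest of the horizontal side $\Im\Gamma<0$, and on the last side $\Gamma\sim-De^{-\lambda T}$. The argument of $\Gamma$ thus increases by $3\pi$. By symmetry, the half strip contains three zeros. Two of them are real or complex conjugate, and the previous paragraph applies.

{\it Step 4: The case $\gamma=0$, $\pi<k\le k_*$.} Now $Q$ changes sign. Put $b=-DT^2\sinc k>0$, $P=Q+b\delta$ and $\Phi(y)=\sin y-y\cos y$. By (\ref{split}), $f=f_0/(1+b)$, where
\[
f_0=P*g_+=\frac{D}{2\nu^3}\,\Phi(k-\nu|s|)\quad\text{for }|s|\le T,
\]
and $f_0=0$ elsewhere. Since $k\le k_*$, we have $f_0\ge0$. Furthermore,
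\[
f_0''+\nu^2f_0=P,\qquad Q''+\nu^2Q=\Theta:=D(\delta_T+\delta_{-T}-2\cos k\,\delta).
\]
The measure $\Theta$ is positive because $\cos k<0$. These equations give $P*Q=f_0*\Theta$. Hence the functions $f_n=P^{*n}*f_0$ satisfy
\begin{equation}
f_{n+2}=b\,f_{n+1}+f_0*\Theta*f_n . \label{rec}
\end{equation}
Step 5 shows that $f_1\ge0$, and then every $f_n$ is nonnegative. Their integrals are $(1+b-\nu^{-2})^n\int f_0$. The series $\sum_n(1+b)^{-n-2}f_n$ therefore converges in $L^1$. Its sum solves $r-Q*r=f$, so it equals $r$. Thus $r\ge0$. Also $r(0)=w'(0)>0$ by Lemma \ref{zeros}(c), and (\ref{suff}) holds.

{\it Step 5: Positivity of $f_1$.} Let $v=k-\pi\le1.352$. Set $\Phi_k(z)=\Phi(k-|z|)$ and $Q_k(z)=\sin(k-|z|)$ for $|z|\le k$, and extend both by zero. Then $f_1(z/\nu)$ is a positive multiple of the even function
\[
I(z)=k\sin v\;\Phi_k(z)+(Q_k*\Phi_k)(z).
\]
For $k\le z\le2k$, put $Y=2k-z$. Then $I(z)=\int_0^Y\sin(Y-y)\Phi(y)\,dy=\frac14\int_0^Yy\Phi(y)\,dy\ge0$.

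Now let $0\le z\le k$. The negative part of $Q_k$ is $Q^-(z)=\sin(v-|z|)$ on $|z|\le v$. We can write
\[
Q^-=2(1-\cos v)\,\delta+N'',\qquad N(z)=v-|z|-\sin(v-|z|)\quad(|z|\le v),
\]
with $N=0$ elsewhere. We have $0\le N\le v^3/6<0.412$ and $\int N\le v^4/12<0.28$. Also $\Phi_k''\le2+2k\sin v\,\delta\le2+9\delta$, and $k\sin v\ge2(1-\cos v)$. Therefore
\[
I(z)\ge I_+(z)-0.56-9N(z),\qquad I_+(z)=\int_0^\pi\sin y\,\big[\Phi_k(k-y-z)+\Phi_k(k-y+z)\big]dy .
\]

If $z\le v$, we use $\Phi\le0$ on $[-v,0]$ to get
\[
I_+(z)\ge\int_0^\pi\sin y\,[\Phi(y+z)+\Phi(y-z)]\,dy=\frac{3\pi}2\cos z+\pi z\sin z\ge\frac{3\pi}2 .
\]
The last inequality amounts to $\frac32\tan(z/2)\le z$, which holds on $[0,\pi/2]$. Since $0.56+9N<4.3$, we obtain $I(z)>0$.

If $v\le z\le k$, then $N(z)=0$. As $y$ varies, $k-y-z$ covers an interval of length $\pi$ that contains $0$. This interval contains $[0.3,\pi/2]$ or its mirror image. On both sets $\Phi_k\ge1$, because $\Phi\ge1$ on $[\pi/2,4.2]$. Hence $I_+(z)\ge1-\cos(\pi/2-0.3)>0.7$, and again $I(z)>0$.

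{\it Step 6: Nearby parameters.} We have proved (\ref{suff}) for $\gamma=0$ and all $c\ge c_0(0,D)$. Perturb $c$ and $\gamma\ge0$ slightly from such a point. The simple zeros $\lambda_\pm$ move continuously. Equation (\ref{im}) gives $\gamma=2\alpha(\phi'(\theta_0)+o(1))$, so $\alpha\ge0$. The kernels $Q$ and $R-\delta$ vary continuously in $L^1$. Hence $r$ varies continuously in $L^1\cap L^\infty$, and $s_1=o(1)$.

It follows that $w'>0$ on a fixed interval $|s|\le\eta$, and that ${\rm sgn}(s)\int_0^sr$ has a fixed positive lower bound for $|s|\ge\eta$. Moreover, ${\rm sgn}(s)\int_0^sh_+\ge-o(1)$ for all $s$. So $w$ is still a kink.

\section{Proof of the stability criterion}
\label{Dd}

{\it Step 1: The return map.} For a state $X=(u,u')\in\ell^\infty\times\ell^\infty$, let $\ell(X)=u_0$. Let $e=(0,\delta_0)$, and let $X_*$ be the state of the kink at time $0$. Let $\Psi^t$ be the affine flow obtained from (\ref{chain}) by setting the Heaviside term equal to $1$ for $n\le0$ and to $0$ for $n\ge1$. Then $S\Psi^TX_*=X_*$.

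Let $Z$ be the vector field of this flow at $X_*$, and put $V=UZ$. These are the time derivatives of the state of the kink just after and just before $t=0$. By (\ref{profile}),
\begin{equation}
Z=V+e,\qquad V=\sum_{j\ge1}U^je,\qquad \ell(U^je)=a_j,\qquad \ell(U^lV)=\sum_{j>l}a_j . \label{V}
\end{equation}

Take $X$ near $X_*$ with $u_0=\frac12$. By the definition of a kink, $u_0$ rises above $\frac12$ at once under $\Psi^t$. No other crossing occurs until $u_1$ reaches $\frac12$, transversally, at a time $T+d$ with $|d|\le C\|X-X_*\|_\infty$. Up to that time, $\Psi^tX$ is the unique solution of (\ref{chain}).

Let $X_*+x_n$ be the state at the $n$th switching time $t_n$, shifted by $n$ sites. Put $d_n=t_n-t_{n-1}-T$ and $J(d)=\int_0^de^{tL}dt$. As long as the $x_n$ are small,
\begin{equation}
x_n=e^{d_nL}Ux_{n-1}+J(d_n)V,\qquad \ell(x_n)=0. \label{map}
\end{equation}
Since $\ell(V)=a>0$, the implicit function theorem shows that $x_{n-1}\mapsto x_n$ is smooth. Its derivative at $0$ is
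\[
{\cal M}x=Ux-a^{-1}\ell(Ux)V .
\]
Data given at $t=T/2$ produce $x_1$ in the same way, with $Se^{TL/2}$ in place of $U$.

{\it Step 2: The spectrum.} The operator $\cal M$ maps into $\ker\ell$ and is a rank one perturbation of $U$. Let $|\lambda|$ exceed the spectral radius of $U$. Then $\lambda-\cal M$ is invertible if and only if
\[
1+a^{-1}\ell\big(U(\lambda-U)^{-1}V\big)=E(1/\lambda)/a
\]
is nonzero.

{\it Step 3: Stability.} In case (i), $\cal M$ has spectral radius less than $1$. In an equivalent norm, the map (\ref{map}) is then a contraction near $0$. Hence $\|x_n\|_\infty+|d_n|\le C\varepsilon r^n$ for some $r<1$. So $t_n-nT$ converges geometrically to a limit $\alpha=O(\varepsilon)$. Since $w$ and $w'$ are Lipschitz, the flow $\Psi^t$ carries the estimate to the times between switchings.

{\it Step 4: Instability.} We use the standard cone argument \cite{henry}. Let $E(\zeta_0)=0$ with $|\zeta_0|<1$. Choose $r\in(1,1/|\zeta_0|)$ so that $\cal M$ has no spectrum on $|\lambda|=r$. Split $x=x^++x^-$ according to the spectrum outside and inside this circle. In adapted norms, $\|{\cal M}x^+\|\ge r_+\|x^+\|$ and $\|{\cal M}x^-\|\le r_-\|x^-\|$, with $r_-<r<r_+$. In a small ball, the map (\ref{map}) therefore preserves the cone $\|x^-\|\le\|x^+\|$. On that cone it multiplies $\|x^+\|$ by at least $r$.

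Along the linearized orbit starting at $e$, the increments $d_n$ have generating function $-A/E$, by (\ref{V}). This has a pole at $\zeta_0$, since $A(\zeta_0)=a\neq0$. Hence $e^+\ne0$. For small $\varepsilon$, the orbit of $x_0=\varepsilon e$ enters the cone after a fixed number of steps, and later leaves the ball.

On the other hand, suppose that the state at time $t_n$ is within a small distance $\eta$ of the translate with phase $\alpha$. Then $u_n(t_n)=\frac12$ forces $|t_n-nT-\alpha|\le C\eta$, and so $\|x_n\|_\infty\le C\eta$. Leaving the ball therefore implies instability. Finally, if $E(1)<0$, then $E$ vanishes in $(0,1)$ because $E(0)>0$. $\square$

\section{Stability of traveling wave fronts for conservative dynamics}
\label{Ee}

Let $\gamma=0$. The existence claims of Theorem \ref{cons} were proved in Appendix \ref{C}. Its instability claim follows from Lemma \ref{zeros}(d) and Theorem \ref{crit}(ii). It remains to prove (i)--(iii). Step 1 below uses only Lemma \ref{phase}. Steps 2 and 3 assume $c>c_0$.

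We identify $(u,u')$ with the complex sequence $z=u'+i\omega u$, where functions of $\theta$ act as Fourier multipliers. Then $L=i\omega$, $U=e^{i\phi}$, $e=\delta_0$ and $\ell(z)=\Im(\omega^{-1}z)_0$. Operators and functionals are linear over $\mathbb R$.

{\it Step 1: A space adapted to the front.} The point $\theta_0$ is the only zero of $1-e^{i\phi}$ modulo $2\pi$. Let $l\ge2$ be the least order with $\phi^{(l)}(\theta_0)\ne0$. Choose a smooth periodic cutoff $\chi$ equal to $1$ near $\theta_0$. Take its support in a short interval on which $\phi^{(l)}\ne0$ and $\phi'\ge2\beta$, for some $\beta>0$. Integration by parts gives, for every $N$,
\begin{equation}
|(U^n\chi e)_p|\le C_N(1+n+|p|)^{-N}\qquad\text{if }n\ge0,\ p+\beta n\ge0. \label{nonstat}
\end{equation}
Write $\langle x\rangle=1+\max(x,0)$, and let $\cal X$ be the Banach space with norm
\[
\|z\|=\|(1-\chi)z\|_2+\sup_{n\ge0,\ p\in\mathbb Z}\langle p+\beta n\rangle^2\,|(U^n\chi z)_p| .
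\]
Clearly $\|z\|_\infty\le\|z\|$ and $\|Uz\|\le\|z\|$. A smooth multiplier $g$ has norm at most $C\|g\|_{C^4}$ on $\cal X$. In particular, $L$ is bounded on $\cal X$.

The data (\ref{data}) have norm $O(\varepsilon)$, because $\|z\|\le C\|\langle p\rangle^2z\|_2$. For $p+\beta n<0$ this bound follows from the unitarity of $U$ on $\ell^2$. Otherwise, write $(U^n\chi z)_p=\sum_jz_j(U^n\chi e)_{p-j}$. Use (\ref{nonstat}) for $j\le(p+\beta n)/2$, and the Cauchy--Schwarz inequality for the remaining $j$.

We next show that the series for $V$ in (\ref{V}) converges at every site, with uniformly bounded partial sums, and that $V\in\cal X$. The part with $1-\chi$ is a geometric series. It converges weakly in $\ell^2$ by the Riemann--Lebesgue lemma. For the part with $\chi$, (\ref{nonstat}) gives convergence at every site and the required weighted bound for $p+\beta n\ge0$. It remains to bound the partial sums uniformly. They are differences of integrals
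\[
{\rm p.v.}\int\frac{g(\theta)}{\theta-\theta_0}\,e^{i(p\theta+n\phi(\theta))}d\theta ,
\]
where $g$ is smooth and supported with $\chi$. We bound these as in \cite{sw78}. On $|\theta-\theta_0|\le n^{-1/l}$, replacing $g$ by $g(\theta_0)$ and $\phi$ by its tangent line costs $O(1)$, and leaves a bounded sine integral. On the rest of the support, van der Corput's lemma \cite{stein} gives the bound $Cn^{-1/l}\cdot n^{1/l}$. For $n=0$ the first estimate suffices. Thus $V\in\cal X$.

For $t\ge0$, $K_j(t)$ equals the static Green function minus $\int\omega^{-2}\cos(j\theta+\omega t)\,d\theta/2\pi$. The same argument, with an additional smooth multiplier, therefore applies to (\ref{profile}) and its derivatives. It shows that $w$, $w'$ and $w''$ are bounded, and that $w\to F$ and $w'\to0$ at $-\infty$.

{\it Step 2: Linear estimates.} Define
\[
By=Uy+a^{-1}\ell(Uy)\,e,\qquad \Lambda(y)=\frac1{E(1)}\sum_{n\ge1}\ell(U^ny),\qquad |y|_\loc=\sum_p\frac{|y_p|}{(1+|p|)^{M+2}},
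\]
with $M$ as in (\ref{sp}). Put $\tilde y=(1-U)^{-1}(1-\chi)y$, so that $\|\tilde y\|_2\le C\|y\|$. The tails of the series defining $\Lambda$ are
\begin{equation}
\tau_n:=\sum_{j>n}\ell(U^jy)=\ell(U^{n+1}\tilde y)+O\Big(\frac{\|y\|}{n+1}\Big). \label{tail}
\end{equation}
Hence $\Lambda$ is bounded on $\cal X$. By (\ref{V}) and Abel's theorem, $\Lambda(Z)=1$ and $\Lambda B=\Lambda$.

\begin{lemma}\label{lin}
If $\Lambda(y)=0$, then $\ \sup_n\|B^ny\|+\big(\sum_n|B^ny|_\loc^2\big)^{1/2}\le C\|y\|$.
\end{lemma}
{\it Proof.} Let $\|y\|=1$, $y_n=B^ny$, and $\sigma_n=-\ell(y_n)/a$ for $n\ge1$. Since $\ell(e)=0$,
\begin{equation}
y_n=U^ny-\sum_{j=1}^n\sigma_jU^{n-j}e . \label{duh}
\end{equation}
Apply $\ell$ and take generating functions. Using $\tau_0=0$, we get $\sigma(\zeta)=\tau(\zeta)/E(\zeta)$.

The image of $d\theta$ under $\phi$ has density $\sum1/|\phi'|\le C|W|$ on the circle, where the sum runs over preimages. Let $v\in L^2(d\theta)$. By the Cauchy--Schwarz inequality, the image $\sum v/|\phi'|$ of $v\,d\theta$ has norm at most $C\|v\|_2$ in $L^2(|W|^{-1})$. Since $\kappa<1$, both $|W|$ and $|W|^{-1}$ are $A_2$ weights. The projection onto nonnegative Fourier modes is bounded on $L^2$ with any such weight \cite{hmw73}.

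Applying this to (\ref{tail}) shows that $W^{-1/2}\tau$ is bounded in the Hardy space $H^2$. Lemma \ref{zeros}(c) then gives
\begin{equation}
\|W^{1/2}\sigma\|_{H^2}=\|(W/E)\,W^{-1/2}\tau\|_{H^2}\le C. \label{sig}
\end{equation}
In particular, $\sum\sigma_n^2\le C$, and the partial sums $\sigma^{(n)}$ of $\sigma(\zeta)$ are bounded in $L^2(|W|)$. The sum in (\ref{duh}) has symbol $e^{in\phi}\sigma^{(n)}(e^{-i\phi})$, so it is bounded in $\ell^2$. Together with (\ref{nonstat}), this gives $\sup_n\|y_n\|\le C$.

For the local estimate, it suffices to prove that
\begin{equation}
\Big(\sum_{n\ge1}\ell(gy_n)^2\Big)^{1/2}\le C\|g\|_{C^M} \label{locg}
\end{equation}
for smooth $g$. Indeed, the choices $g=\omega e^{ip\theta}$ and $g=i\omega e^{ip\theta}$ recover the two components of $y_n$ at site $p$.

The points $e^{\pm i\psi_i}$ are distinct. So there is a real polynomial $P$ of degree at most $3$ such that $\tilde g=g-P(e^{i\phi})$ vanishes at the critical points of $\phi$. Its coefficients are $O(\|g\|_\infty)$. By (\ref{duh}), $\ell(U^jy_n)$ is a fixed linear combination of $\sigma_n,\ldots,\sigma_{n+j}$. Hence the contribution of $P(e^{i\phi})$ satisfies (\ref{locg}).

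For $\tilde g$, we insert (\ref{duh}) and obtain three terms.
\begin{itemize}
\item The term $\ell(\tilde gU^n\chi y)$ is $O(n^{-2})$, by the definition of the norm.
\item The term $\ell(\tilde gU^n(1-\chi)y)$ is square summable by Parseval's identity in the variable $\phi$. Here we use that $|\tilde g|^2/|\phi'|$ is bounded and that each value has at most three preimages.
\item The last term is the convolution of $\sigma_n$ with $\ell(\tilde gU^ne)$. By (\ref{sp}), the generating function of the latter sequence is $O(|W|^{1/2})$. The convolution is therefore square summable, by (\ref{sig}).
\end{itemize}
All three bounds are $O(\|g\|_{C^M})$. $\square$

{\it Step 3: The nonlinear problem.} We now study (\ref{map}) in $\cal X$. By Step 1, $\|x_1\|\le C\varepsilon$, and $\|x_n\|+|d_n|\le C\|x_{n-1}\|$ whenever $x_{n-1}$ is small. Since $\Lambda(Z)=1$, the implicit function theorem gives a decomposition
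\[
x_n=e^{\sigma_nL}y_n+J(\sigma_n)Z,\qquad\Lambda(y_n)=0,\qquad|\sigma_n|+\|y_n\|\le C\|x_n\| .
\]
From here on, $\sigma_n$ and $y_n$ denote these nonlinear quantities. Expanding the condition $\ell(x_n)=0$ gives
\begin{equation}
|\sigma_n|\le C|y_n|_\loc,\qquad a\sigma_n=-\ell(y_n)+O(|y_n|_\loc^2). \label{constr}
\end{equation}

Put $b_n=d_n-\sigma_n+\sigma_{n-1}$. Since $UZ=V$ and $Z=V+e$, equation (\ref{map}) is exactly
\[
y_n=e^{b_nL}Uy_{n-1}+J(b_n)V-e^{-\sigma_nL}J(\sigma_n)e .
\]
To first order this reads $y_n=Uy_{n-1}+b_nV-\sigma_ne$. To the same order, (\ref{constr}) gives $\sigma_n=-a^{-1}\ell(Uy_{n-1})-b_n$. Keeping the remainders, we obtain
\[
y_n=By_{n-1}+b_nZ+R_n,\qquad\|R_n\|\le C|b_n|\big(|b_n|+\|y_{n-1}\|\big)+C|y_n|_\loc^2 .
\]
Applying $\Lambda$ gives $b_n=-\Lambda(R_n)$. Since $|b_n|+\|y_{n-1}\|$ is small, it follows that
\begin{equation}
|b_n|+\|R_n\|\le C|y_n|_\loc^2 . \label{quad}
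\end{equation}

Let $\mathcal Q_N=\max_{n\le N}\|y_n\|+\big(\sum_{n\le N}|y_n|_\loc^2\big)^{1/2}$. The sources $b_nZ+R_n$ lie in $\ker\Lambda$. Duhamel's formula, Lemma \ref{lin}, Minkowski's inequality and (\ref{quad}) give
\[
\mathcal Q_N\le C_1\varepsilon+C_2\mathcal Q_N^2
\]
as long as $\mathcal Q_N$ is small. We also have $\mathcal Q_1\le C_1\varepsilon$ and $\mathcal Q_{N+1}\le C_3\mathcal Q_N$. For small $\varepsilon$, induction gives $\mathcal Q_N\le2C_1\varepsilon$ for all $N$.

{\it Step 4: Conclusion.} We have $\|x_n\|_\infty\le C\varepsilon$ for all $n$. So (\ref{map}) describes the solution of (\ref{chain}) for all time, and no other crossings occur. By (\ref{constr}) and (\ref{quad}), $\sum\sigma_n^2+\sum|b_n|\le C\varepsilon^2$. Since $d_n=\sigma_n-\sigma_{n-1}+b_n$, this proves (ii) and shows that $|t_n-nT|\le C\varepsilon$. Applying $\Psi^t$ between switchings gives (i). Finally, $x_n$ is bounded and tends to zero at every site, while $t_n-nT\to\alpha$. The kernel of $e^{tL}$ is summable, uniformly for bounded $t$, and (iii) follows. $\square$

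\end{document}
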